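\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Negative Ricci Curvatures and Prescribed Scalar Curvatures]
{On The Existence of Metrics with Negative Ricci Curvatures and Prescribed Scalar Curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric of constant negative scalar curvature need not have negative Ricci curvature, and in a fixed conformal class the two conditions may be incompatible. We prove that the topology of the manifold never makes them incompatible. Every manifold of dimension at least three has a complete metric with constant scalar curvature and negative Ricci curvature, with curvature bounds depending only on the dimension. On a closed manifold, every negative smooth function is the scalar curvature of a metric with negative Ricci curvature. The proof combines Loewner--Nirenberg metrics of convex wedges with Dehn fillings that leave the topology unchanged.
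\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Let $M$ be a connected smooth manifold of dimension $n\ge3$ without boundary. When $M$ is compact, Aubin \cite{Aubin} showed that it has a metric of constant negative scalar curvature, and Kazdan and Warner \cite{KW} showed that every smooth function which is negative somewhere is the scalar curvature of some metric. On a compact manifold with boundary, by Loewner and Nirenberg \cite{LN} and Aviles and McOwen \cite{AM}, each conformal class contains a unique metric in the interior which has scalar curvature $-n(n-1)$ and whose conformal factor tends to infinity at the boundary. This metric is complete, and we call it the Loewner--Nirenberg metric. The present paper concerns the existence of such metrics with negative Ricci curvature.

Negative Ricci curvature by itself is unobstructed. This was proved for closed $3$-manifolds by Gao and Yau \cite{GY}; see also Brooks \cite{Brooks}. Lohkamp \cite{Lohkamp} proved that every manifold of dimension $n\ge3$ has a complete metric whose Ricci curvature lies between two negative constants depending only on $n$. By conformal methods, one can also make the \emph{determinant} of the Ricci tensor constant while keeping it negative definite. See Gursky and Viaclovsky \cite{GV} for closed manifolds, and Guan \cite{Guan} and Gursky, Streets and Warren \cite{GSW} for manifolds with boundary. There the sign of the Ricci tensor is the ellipticity condition of the equation. For recent work on the corresponding equations for the Schouten tensor, we refer to \cite{DN} and \cite{FG}.

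No such mechanism is available when the \emph{trace} is prescribed. Following a question of Gursky, Han and Shen \cite{HS} studied the Ricci curvature of Loewner--Nirenberg metrics. They proved that, in bounded convex domains of $\R^n$, the sectional curvature is negative and the Ricci curvature is less than $-n/2$. They also proved that the Ricci curvature has large positive components in many other domains. So one has to choose the conformal class, and the basic question is whether a good choice always exists: does every manifold carry a metric which has both constant scalar curvature and negative Ricci curvature?

To our knowledge, this has not been answered before. The two conditions together confine the Ricci curvature to the interval $(-n(n-1),0)$, and in dimension three they confine the sectional curvature to $(-3,3)$. The constructions in \cite{GY} and \cite{Lohkamp} give no control of the scalar curvature beyond upper and lower bounds, and the conformal change which makes it constant is not small. Our main result is an affirmative answer in all dimensions $n\ge 3$.

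\begin{theorem}\label{thm-main}
For each $n\ge3$, there exist positive constants $c_n$ and $C_n$ such that every connected smooth $n$-manifold without boundary admits a complete metric $g$ whose scalar, Ricci and sectional curvatures satisfy
$$S_g=-n(n-1),\qquad \Ric_g\le -c_n\,g,\qquad |K_g|\le C_n.$$
\end{theorem}

In particular, every closed manifold of dimension at least three has a conformal class whose Yamabe metric has negative Ricci curvature. Theorem \ref{thm-main} contains the existence theorems of Aubin, Gao--Yau and Lohkamp quoted above, and our proof uses none of them.

On closed manifolds, we can determine all scalar curvature functions of metrics with negative Ricci curvature.

\begin{theorem}\label{thm-prescribed}
Let $M$ be a closed connected manifold of dimension $n\ge3$ and $f\in C^\infty(M)$. Then, $f$ is the scalar curvature of a metric with negative Ricci curvature if and only if $f<0$ everywhere. Moreover, the metric $g$ can be chosen so that $\Ric_g\le c_n'f\,g$, for a positive constant $c_n'$ depending only on $n$.
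\end{theorem}

We next return to manifolds with boundary. Up to an arbitrarily small error, the bounds of Han and Shen for convex domains hold on every such manifold, in a suitable conformal class with any prescribed boundary values.

\begin{theorem}\label{thm-boundary}
Let $X$ be a compact connected manifold of dimension $n\ge3$ with nonempty boundary, $\gamma$ be a metric on $\partial X$, and $\ep>0$. Then, $\gamma$ extends to a smooth metric on $X$ whose Loewner--Nirenberg metric $g$ satisfies
$$K_g\le\ep,\qquad \Ric_g\le\Big(-\frac n2+\ep\Big)g.$$
\end{theorem}

One cannot take $\ep=0$ in general. See Example \ref{exa-three}. The constant $c_n$ which we obtain in Theorem \ref{thm-main} is small, and we do not address its best value.

The proof of Theorem \ref{thm-boundary} proceeds one handle at a time. Along each handle, the metric is modeled on the Loewner--Nirenberg metric of a convex wedge, whose angle closes slowly from a half-space to a slab. The slab already appears in \cite{HS} as the extremal convex domain. Slowly varying warping functions are familiar from Gromov and Thurston \cite{GT}, and $1$-handles were attached at conformal infinity, for Einstein metrics, by Mazzeo and Pacard \cite{MP}.

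All ends obtained in this way expand toward infinity, so two of them cannot be joined. The main difficulty for closed manifolds is to turn an expanding end around without changing the topology. We do this by constructing a metric on $\T^{n-1}\times[0,1]$ which is a shrinking hyperbolic cusp at \emph{both} ends. By Bochner's formula, no circle of the torus can act isometrically on such a metric. We break these symmetries one at a time, in a chain of $n-1$ blocks, each close to the product of a punctured hyperbolic cylinder and a flat torus. The chain resembles the nonpositively curved graph manifolds of Gromov \cite{Gromov}. The punctures are then closed by Dehn filling, as in the $2\pi$-theorem \cite{BH} and its Einstein versions by Anderson \cite{Anderson} and Bamler \cite{Bamler}. The key point is that the product structure of a block provides arbitrarily long slopes for which the filled manifold is always the same.

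Here is the plan of the paper. Section \ref{sec-Prelim} contains a lemma on conformal corrections and the explicit metrics that we use. Section \ref{sec-Boundary} treats manifolds with boundary and proves Theorem \ref{thm-boundary}. Section \ref{sec-Wall} constructs the metric on $\T^{n-1}\times[0,1]$. Section \ref{sec-Closed} proves Theorems \ref{thm-main} and \ref{thm-prescribed} and ends with two examples.

\section{Preliminaries}\label{sec-Prelim}

For a metric $g$ and a smooth function $F$ on an $n$-manifold, $n\ge3$, we set
$$\E(g)=\sup\big(|S_g+n(n-1)|+|\nabla S_g|\big),\qquad
[F]_g=\sup\big(|\nabla F|+|\nabla^2F|+|\nabla^3F|\big).$$
Throughout the paper, $\chi:\R\to[0,1]$ is a fixed smooth nonincreasing function, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$.

The following lemma reduces our theorems to the construction of approximate solutions. It requires no bound on the injectivity radius or on derivatives of the curvature tensor.

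\begin{lemma}\label{lem-correct}
For any $\Lambda>0$, there exist $\eta_0>0$ and $C\ge1$, depending only on $n$ and $\Lambda$, with the following property. Suppose $(M,g)$ is complete, $|K_g|\le\Lambda$, and $\E(g)+[F]_g\le\eta\le\eta_0$. Then, there is a smooth function $w$, with $|w|\le C\eta$, such that $g'=e^{2(F+w)}g$ satisfies
$$S_{g'}=-n(n-1)e^{-2F},\qquad |\Ric_{g'}-\Ric_g|_g\le C\eta,\qquad |e^{2F}K_{g'}-K_g|\le C\eta.$$
\end{lemma}

\begin{proof}
Set
$$E=S_g+n(n-1)-2(n-1)\Delta F-(n-1)(n-2)|\nabla F|^2.$$
Then, $|E|+|\nabla E|\le C\eta$. With $u=e^{(n-2)w/2}$, the required equation is
\begin{equation}\label{eq-conformal}
\frac{4(n-1)}{n-2}\big(\Delta u+(n-2)\langle\nabla F,\nabla u\rangle\big)
=n(n-1)\big(u^{\frac{n+2}{n-2}}-u\big)+Eu.
\end{equation}
The constants $1-C\eta$ and $1+C\eta$ are a subsolution and a supersolution, for a suitable $C$. Hence, \eqref{eq-conformal} has a smooth solution between them. If $M$ is noncompact, we solve on an exhaustion and pass to a limit.

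Pull $g$ back by the exponential map to a ball of radius $r(\Lambda)$ in a tangent space. By \cite{JK}, there are harmonic coordinates on a smaller ball, of size depending only on $n$ and $\Lambda$, in which the metric is uniformly elliptic and bounded in $C^{1,1/2}$. The interior $W^{2,p}$ and Schauder estimates for $u-1$ give $|\nabla w|+|\nabla^2w|\le C\eta$. The two curvature estimates now follow from the formulas for a conformal change.
\end{proof}

We will use three families of metrics. For the first, take $\kappa\in[0,1]$ and let $h=h(\rho,\kappa)$ solve
$$h_{\rho\rho}=h+\frac{n-2}{2}(1-\kappa)h^{1-n},\qquad h(0)=1,\quad h_\rho(0)=0.$$
Then, $h$ is even in $\rho$, $h\ge1$, $h(\rho,1)=\cosh\rho$, and $h_\rho^2=h^2-\kappa-(1-\kappa)h^{2-n}$. Let $\gamma_\kappa$ be an $(n-1)$-dimensional metric of constant curvature $-\kappa$, and set
\begin{equation}\label{eq-wedge}
g_\kappa=d\rho^2+h(\rho,\kappa)^2\gamma_\kappa,\qquad\rho\in\R.
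\end{equation}
These are the Loewner--Nirenberg metrics of convex wedges, from the half-space at $\kappa=1$ to the slab at $\kappa=0$. They are also time slices of the black hole metrics in \cite{Birmingham}. Write $\zeta=(1-\kappa)h^{-n}\in[0,1]$. The curvature operator is diagonal, with radial and tangential sectional curvatures $-1-\frac{n-2}2\zeta$ and $-1+\zeta$. The radial and tangential Ricci curvatures are $-(n-1)(1+\frac{n-2}2\zeta)$ and $-(n-1)+\frac{n-2}2\zeta$. Therefore,
\begin{equation}\label{eq-wedge-curv}
S_{g_\kappa}=-n(n-1),\qquad \Ric_{g_\kappa}\le-\frac n2g_\kappa,\qquad -\frac n2\le K_{g_\kappa}\le0.
\end{equation}

For $\rho>0$, the function $\xi=1/h$ satisfies $\xi_\rho=-\xi(1-\kappa\xi^2-(1-\kappa)\xi^n)^{1/2}$. So $\rho+\log\xi$ is a smooth function of $(\xi,\kappa)\in[0,1)\times[0,1]$. Define $\alpha$ by $\tan\alpha=\sinh\rho$ and put $I=[-\pi/2,\pi/2]$. It follows that
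\begin{equation}\label{eq-h-smooth}
h\cos\alpha\ \text{ extends to a positive smooth function of }(\alpha,\kappa)\in I\times[0,1].
\end{equation}
Since $\partial_\rho=\cos\alpha\,\partial_\alpha$, all derivatives of $\log h$ in $(\rho,\kappa)$ of positive order are bounded.

The second family is invariant under a torus. Set
$$m=n-1,\qquad \lambda=\sqrt{n(n-1)/2},\qquad \T^m=\R^m/\Z^m,$$
and consider
\begin{equation}\label{eq-torus}
g=dt^2+\sum_{i=1}^mf_i(t)^2d\theta_i^2,\qquad a_i=\frac{f_i'}{f_i},\qquad H=\sum_{i=1}^m a_i.
\end{equation}
The curvature operator is diagonal, with sectional curvatures $-a_i'-a_i^2$ and $-a_ia_j$. The Ricci curvatures are $-(H'+|a|^2)$ in the direction $\partial_t$ and $-(a_i'+Ha_i)$ in the direction $\partial_{\theta_i}$. Let $p(t)\in\R^m$ have nonnegative components with sum $1$, and suppose that $a=(a_1,\dots,a_m)$ solves
\begin{equation}\label{eq-ODE}
a'=-Ha+Qp,\qquad Q=\lambda^2+\frac12\big(H^2-|a|^2\big).
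\end{equation}
Then, $H'=Q-H^2$, and the Ricci curvatures in the above directions are
\begin{equation}\label{eq-ODE-Ricci}
-(2\lambda^2-Q)\qquad\text{and}\qquad -p_iQ.
\end{equation}
Thus, $S_g=-n(n-1)$ for every choice of $p$, and $\Ric_g<0$ if $0<Q<2\lambda^2$ and all $p_i$ are positive. We note that \eqref{eq-ODE} is invariant under $(t,a)\mapsto(-t,-a)$. With $\one=(1,\dots,1)$, the constant solution $a=\one$, $p=\one/m$ is a hyperbolic cusp.

The third family is used for Dehn filling. For $r_0$ large, consider
\begin{equation}\label{eq-soliton}
V^{-1}dr^2+Vd\vartheta^2+r^2|dz|^2,\qquad V=r^2-\chi(r/r_0)\,r^{3-n},
\end{equation}
where $r\ge1$, $z\in\R^{n-2}$, and $\vartheta$ has period $4\pi/(n-1)$. This is a smooth metric on $\R^2\times\R^{n-2}$. For $r\le r_0/3$, it is the Einstein metric of Horowitz and Myers \cite{HM}, with $\Ric=-(n-1)g$. For $r\ge2r_0/3$, it is hyperbolic. Its curvatures are linear combinations of $V/r^2$, $V'/r$ and $V''$. Hence, they are bounded independently of $r_0$, and both $|\Ric+(n-1)g|$ and $\E$ are $O(r_0^{1-n})$.

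\section{Compact Manifolds with Boundary}\label{sec-Boundary}

In this section, $X$ is a compact $n$-manifold, each component of which has nonempty boundary, and $x$ is a smooth defining function of $\partial X$. A metric $g$ in the interior is \emph{asymptotically hyperbolic} if $x^2g$ extends to a smooth metric on $X$ and $|dx|_{x^2g}=1$ on $\partial X$. This does not depend on the choice of $x$. For such a metric and any $F\in C^\infty(X)$,
\begin{equation}\label{eq-decay}
|\nabla^kF|_g\le C_{g,k}\,x\,\|F\|_{C^k(X)}\qquad\text{for }k\ge1.
\end{equation}
We call the pair $(g,F)$ \emph{$\eta$-good} if $g$ is asymptotically hyperbolic and
$$\E(g)\le\eta,\qquad \Ric_g\le\Big(-\frac n2+\eta\Big)g,\qquad-\frac n2-\eta\le K_g\le\eta,\qquad[F]_g\le\eta.$$
The function $F$ is needed only for Theorem \ref{thm-prescribed}. For the other two theorems, one may take $F=0$ and omit Lemma \ref{lem-shrink}.

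\begin{prop}\label{prop-good}
For any $F\in C^\infty(X)$ and any $\eta>0$, there exists a metric $g$ such that $(g,F)$ is $\eta$-good.
\end{prop}

Let $\mathcal F(X)$ be the set of functions for which the conclusion holds for all $\eta>0$. For $T$ large, put $\chi_T(x)=\chi(-T^{-1}\log x-1)$. This function is nondecreasing, equals $0$ for $x\le e^{-2T}$ and $1$ for $x\ge e^{-T}$, and satisfies $(x\partial_x)^k\chi_T=O(1/T)$ for $k\ge1$.

We first show that the metric can be prescribed near the boundary.

\begin{lemma}\label{lem-end}
Let $(g_0,F)$ be $\eta$-good, $\eta'>\eta$, and $g_1$ be an asymptotically hyperbolic metric defined near $\partial X$. Then, there is an $\eta'$-good pair $(g,F)$ such that $g=g_1$ near $\partial X$ and $g=g_0$ on any given compact subset of the interior.
\end{lemma}

\begin{proof}
Define $g=x^{-2}\bar g$ by interpolating the dual metrics:
$$\bar g^{-1}=\chi_T\,(x^2g_0)^{-1}+(1-\chi_T)\,(x^2g_1)^{-1}.$$
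Then, $|dx|^2_{\bar g}=1+O(x)$. Near a point $(z_0,x_0)$ of a collar, with $x_0\le e^{-T}$, use the coordinates $z=z_0+x_0z'$ and $x=x_0x'$. On a fixed neighborhood of $(z',x')=(0,1)$, the metric $g$ is within $O(1/T)$ in $C^4$ of $x'^{-2}\bar g_*$. Here, $\bar g_*$ has constant coefficients, ranges over a compact set of metrics, and satisfies $|dx'|_{\bar g_*}=1$. So $x'^{-2}\bar g_*$ is hyperbolic. The derivatives of $F$ in these coordinates are $O(x_0)$. The result follows by taking $T$ large.
\end{proof}

\begin{lemma}\label{lem-shrink}
Let $\psi:X\to X$ be a $C^\infty$-limit of embeddings $X\to X$, each isotopic to the identity through such embeddings. If $F\circ\psi\in\mathcal F(X)$, then $F\in\mathcal F(X)$.
\end{lemma}

\begin{proof}
Let $(g,F\circ\psi)$ be $\eta$-good. By \eqref{eq-decay}, $(g,F\circ\iota)$ is $2\eta$-good for one of the approximating embeddings $\iota$. After a small inward push, we may assume that $\iota(X)$ lies in the interior.

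Fix a collar $\partial X\times[0,3)$. Let $\iota_0$ be a diffeomorphism of $X$ onto $X\setminus\{x<1\}$ which changes only the collar variable, with $\iota_0(z,x)=(z,x+1)$ for $x\le1$. By the isotopy extension theorem, $\iota=\Psi\circ\iota_0$ for a diffeomorphism $\Psi$ of $X$. Define $\Phi_T(z,x)=(z,x+\chi_T(x))$ for $x\le1$, and $\Phi_T=\iota_0$ elsewhere. Then, $\Phi_T$ is a diffeomorphism of $X$. The function $F\circ\Psi\circ\Phi_T$ equals $F\circ\iota$ outside $\{x\le e^{-T}\}$, and its first three covariant derivatives are $O(1/T)$ on that set. Hence, $((\Psi\circ\Phi_T)_*g,F)$ is $3\eta$-good for $T$ large.
\end{proof}

Next, we describe handles in a form suited to the metrics \eqref{eq-wedge}. Let $Y\subset\partial X$ be a closed hypersurface, with a neighborhood $Y\times(-2,2)$ in $\partial X$ and normal coordinate $y$. Let $x\in[0,2)$ be a collar coordinate, and write
$$x=s\cos\alpha,\qquad y=s\sin\alpha,\qquad\alpha\in I.$$
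Let $D$ be the half-disc $\{x\ge0,\ s\le1\}$, whose curved side we identify with $I$. For a compact $(n-1)$-manifold $N$ with $\partial N=Y\sqcup Y'$, set
\begin{equation}\label{eq-Xprime}
X'=\overline{X\setminus(Y\times D)}\ \cup_{Y\times I}\ (N\times I)\ \cup_{Y'\times I}\ (Y'\times D).
\end{equation}
This is $X$ with $N\times I$ attached along $Y\times I$ and the corners smoothed.

Every attachment of a handle of index $k$, $1\le k\le n-1$, is of this form. Indeed, let $S^{k-1}\times\R^{n-k}\subset\partial X$ be the attaching region. Take $Y=S^{k-1}\times S^{n-k-1}$, and let $N$ be $Y\times[0,1]$ with a $k$-handle attached along $S^{k-1}\times D^{n-k-1}\subset Y\times\{1\}$. Attaching $Y\times[0,1]\times I$ does not change $X$. The rest of $N\times I$ is an $n$-dimensional $k$-handle, attached along a parallel copy of the given sphere with the given framing.

We say that $F\in C^\infty(X')$ is \emph{adapted} if it satisfies the following conditions: it is independent of $\alpha$ on $N\times I$; it depends only on the point of $Y$ near $Y\times I$; and it depends only on the point of $Y'$ near $Y'\times D$. An adapted function determines a function $F_X\in C^\infty(X)$, which equals $F$ outside $Y\times D$ and is constant along the half-discs.

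Any function becomes adapted after composition with a map $\psi=\psi_3\circ\psi_2\circ\psi_1$ as in Lemma \ref{lem-shrink}. Here, $\psi_1$ is an embedding which pushes $Y'\times D$ into a thin collar of $Y'\times I$ in $N\times I$. The map $\psi_2$ replaces $\alpha$ by $\mu\alpha$, where $\mu=0$ over $N$, and $\mu=\mu(s)$ on the side of $X$ vanishes near $s=1$ and equals $1$ for $s\ge3/2$. The map $\psi_3$ collapses the collar variable in neighborhoods of $Y\times I$ and $Y'\times I$. Replacing $\mu$ by $\mu+\delta(1-\mu)$, and the collapse by a contraction, gives the approximating embeddings.

\begin{lemma}\label{lem-handle}
Let $F$ be adapted on $X'$, $(g,F_X)$ be $\eta$-good on $X$, and $\eta'>\eta$. Then, there is an $\eta'$-good pair $(g',F)$ on $X'$ such that $g'=g$ outside the collar $\{x<2\}$ of $X$.
\end{lemma}

\begin{proof}
Choose a metric $\gamma_N$ on $N$ which is a product near $\partial N$, and denote the boundary metrics by $\gamma_Y$ and $\gamma_{Y'}$. Choose a metric $\gamma$ on $\partial X$ equal to $dy^2+\gamma_Y$ near $Y$. By Lemma \ref{lem-end}, increasing $\eta$ slightly, we may assume $g=x^{-2}(dx^2+\gamma)$ near $\partial X$. With $\tau=-\log s$ and $\sinh\rho=\tan\alpha$, we have, for $\tau$ large,
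\begin{equation}\label{eq-fermi}
g=d\rho^2+\cosh^2\!\rho\,\big(d\tau^2+e^{2\tau}\gamma_Y\big).
\end{equation}

For $T$ large, let
$$N_T=\big(Y\times[T,2T]\big)\cup N\cup\big(Y'\times[0,\infty)\big).$$
We define a metric $\gamma_T$ and a function $\kappa:N_T\to[0,1]$ on the three parts in turn. On the first part,
$$\gamma_T=d\tau^2+e^{2b(\tau)}\gamma_Y,\qquad b(T)=T,\quad b'=\chi(\tau/T-1),\quad\kappa=(b')^2.$$
With $b_*=b(2T)\ge T$, we take $\gamma_T=e^{2b_*}\gamma_N$ and $\kappa=0$ on $N$. On the last part,
$$\gamma_T=d\tau^2+e^{2b(\tau)}\gamma_{Y'},\qquad b(0)=b_*,\quad b'=1-\chi(\tau/T),\quad\kappa=(b')^2.$$
Both $\gamma_T$ and $\kappa$ are smooth. Remove $\{\tau>T\}$ from $X$, and insert $\R\times N_T$ with the metric
\begin{equation}\label{eq-insert}
g'=d\rho^2+h(\rho,\kappa(z))^2\gamma_T,\qquad z\in N_T.
\end{equation}
This agrees with \eqref{eq-fermi} near $\tau=T$.

We check that $g'$ is asymptotically hyperbolic. We have $g'=\cos^{-2}\!\alpha\,\big(d\alpha^2+(h\cos\alpha)^2\gamma_T\big)$, so this holds along $\alpha=\pm\pi/2$ by \eqref{eq-h-smooth}. On $Y'\times[T,\infty)$, set $s=e^{-b}$, $x=s\cos\alpha$ and $y=s\sin\alpha$. Then, $g'=x^{-2}(dx^2+dy^2+\gamma_{Y'})$. The compactified manifold is therefore $X'$, up to a reparametrization of the collar variables in the regions where $F$ does not depend on them. On $\R\times N_T$, the function $F$ is the pull-back of a fixed function on $N$, extended constantly along the two collars.

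It remains to estimate the curvatures on $\R\times N_T$. Take any point $(\rho_0,z_0)$ and put $\kappa_0=\kappa(z_0)$. We have $b\ge T$, and all derivatives of $b'$ are $O(1/T)$. Hence, in suitable coordinates on a unit ball centered at $z_0$, the metric $\gamma_T$ is within $o(1)$ in $C^4$ of a metric of constant curvature $-\kappa_0$. In the same coordinates, $\kappa-\kappa_0$ and $F-F(z_0)$ are $o(1)$ in $C^4$. Here, $o(1)\to0$ as $T\to\infty$, uniformly in $z_0$.

Now substitute $z=z_0+z'/h(\rho_0,\kappa_0)$. Since $h\ge1$, this does not increase the derivatives of the error terms. Since the derivatives of $\log h$ are bounded, $g'$ is within $o(1)$ in $C^4$ of the metric $g_{\kappa_0}$ on $\{|\rho-\rho_0|\le1,\ |z'|\le1\}$, uniformly in $(\rho_0,z_0)$. The coefficients of $g_{\kappa_0}$ there are uniformly nondegenerate, with bounded derivatives. By \eqref{eq-wedge-curv}, the pair $(g',F)$ is $\eta'$-good for $T$ large.
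\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-good}]
Since each component of $X$ has nonempty boundary, $X$ is obtained from finitely many balls by attaching handles of index between $1$ and $n-1$. See \cite{Milnor}. On a ball, the Poincar\'e metric shows that constants belong to $\mathcal F$. By Lemma \ref{lem-shrink}, with $\psi$ constant, so do all smooth functions.

Suppose $\mathcal F(X)=C^\infty(X)$, and let $X'$ be given by \eqref{eq-Xprime}. By Lemma \ref{lem-handle}, $\mathcal F(X')$ contains all adapted functions. By Lemma \ref{lem-shrink}, it contains all smooth functions. The result follows by induction on the number of handles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-boundary}]
By Proposition \ref{prop-good} and Lemma \ref{lem-end}, for any $\eta>0$, there is an $\eta$-good pair $(g_0,0)$ with $g_0=x^{-2}(dx^2+\gamma)$ near $\partial X$. Then, $x^2g_0$ is a smooth metric on $X$ extending $\gamma$. For $\eta$ small, Lemma \ref{lem-correct}, with $\Lambda=n$ and $F=0$, gives a metric $g=e^{2w}g_0$ with scalar curvature $-n(n-1)$ and $w$ bounded. By uniqueness, $g$ is the Loewner--Nirenberg metric of $x^2g_0$. Its curvatures differ from those of $g_0$ by $O(\eta)$, which gives the desired bounds.
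\end{proof}

\section{Products of Tori and Intervals}\label{sec-Wall}

In this section, we construct the metric which joins two expanding ends.

\begin{prop}\label{prop-wall}
There exists $\Lambda$, depending only on $n$, with the following property. For any $\eta>0$, there are $c\in(0,1)$ and a smooth metric $g$ on $\T^m\times[0,1]$ such that
$$|K_g|\le\Lambda,\qquad\Ric_g\le-c\,g,\qquad\E(g)\le\eta c.$$
Moreover, near each boundary component, $g=dt^2+e^{2t}G$. Here, $t$ is the distance to that component and depends only on the second coordinate, and $G$ is a translation-invariant metric on $\T^m$.
\end{prop}

We begin with two lemmas on the system \eqref{eq-ODE}. Fix $j\in\{1,\dots,m\}$, and let $e_j$ be the $j$-th coordinate vector. For $\ep\ge0$ small, define $p^{j,\ep}$ and $\lambda_\ep$ by
$$p^{j,\ep}_i=\ep\ \ (i\ne j),\qquad p^{j,\ep}_j=1-(n-2)\ep,\qquad\lambda_\ep^2=\frac{\lambda^2}{1+(n-2)\ep}.$$
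Write
$$Z=\frac12\Big[\Big(\sum_{i\ne j}a_i\Big)^2-\sum_{i\ne j}a_i^2\Big],\qquad\text{so that}\qquad Q=\lambda^2+a_j\sum_{i\ne j}a_i+Z.$$
For $p=p^{j,\ep}$, the system \eqref{eq-ODE} implies
\begin{align}
a_j'&=\lambda^2-a_j^2+Z-(n-2)\ep Q,\label{eq-aj}\\
(a_i-\ep H)'&=-H(a_i-\ep H)\qquad\text{for }i\ne j.\label{eq-ai}
\end{align}

For $\ep=0$, the point $\lambda e_j$ is an equilibrium. It corresponds to the product of a two-dimensional cusp and a flat torus. The linearization there is diagonal, with eigenvalues $-2\lambda$ and $-\lambda$. We can therefore fix a small closed ball $\mathcal B$ centered at $\lambda e_j$ which lies in its basin of attraction for $\ep=0$, is forward invariant for all small $\ep\ge0$, and on which
\begin{equation}\label{eq-ball}
\tfrac12\lambda^2\le Q\le\tfrac32\lambda^2,\qquad H\ge\tfrac12\lambda,\qquad a_j+\lambda_\ep\ge\tfrac32H.
\end{equation}

We call $a^0\in\R^m$ \emph{$j$-admissible} if the solution of \eqref{eq-ODE} with $p=e_j$ and $a(0)=a^0$ exists for all $t\ge0$, satisfies $0<Q<2\lambda^2$, and converges to $\lambda e_j$.

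\begin{lemma}\label{lem-admissible}
The vector $\one$ and all vectors sufficiently close to $0$ are $j$-admissible.
\end{lemma}

\begin{proof}
For $a^0=0$, the solution is $a=\lambda\tanh(\lambda t)\,e_j$, and $Q\equiv\lambda^2$. Nearby solutions stay close to it until they enter $\mathcal B$. So vectors near $0$ are $j$-admissible.

For $a^0=\one$, we have $a_i=\exp(-\int_0^tH)>0$ for $i\ne j$, and hence $Z\ge0$. Since $\lambda>1$, \eqref{eq-aj} gives $a_j\ge1$. Thus, $H\ge1$ and $a_i\le e^{-t}$ for $i\neq j$. By \eqref{eq-aj} again, the solution is global and $a_j\to\lambda$. Clearly, $Q\ge\lambda^2$. Last, $Q(0)=m^2<2\lambda^2$, and \eqref{eq-ODE} gives
$$Q'=H(2\lambda^2-Q)-Qa_j.$$
The right-hand side is negative when $Q=2\lambda^2$, so $Q$ never reaches this value.
\end{proof}

\begin{lemma}\label{lem-asymptotic}
Let $a^0$ be $j$-admissible. For $\ep>0$ small, let $p(t)$ be smooth, with $p_i\ge\ep$ for all $i$ and $p=p^{j,\ep}$ for $t\ge\ep$. Then, the solution of \eqref{eq-ODE} with $a(0)=a^0$ exists for all $t\ge0$, and the metric \eqref{eq-torus} satisfies
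$$S_g=-n(n-1),\qquad|K_g|\le C_0,\qquad\Ric_g\le-c_0\ep\,g,$$
for positive constants $c_0$ and $C_0$ independent of $\ep$. Moreover, for any fixed $\nu>0$, there exists $T=T(\ep)\to\infty$ such that, as $\ep\to0$,
\begin{equation}\label{eq-profile}
a_j=\lambda_\ep+o(\ep),\qquad a_i=\ep\lambda_\ep\big(1+\nu a_i^0e^{-\lambda_\ep(t-T)}\big)+o(\ep)\quad(i\ne j),
\end{equation}
in $C^2([T-1,T+1])$.
\end{lemma}

\begin{proof}
Choose $t_0>0$ at which the solution with $p=e_j$ is in the interior of $\mathcal B$. Since $p-e_j=O(\ep)$ in $L^1([0,t_0])$, our solution is within $O(\ep)$ of that one on $[0,t_0]$, and it remains in $\mathcal B$ afterwards. Hence, $a$ and $a'$ are bounded and $Q$ stays in a compact subinterval of $(0,2\lambda^2)$, independently of $\ep$. The curvature bounds follow from \eqref{eq-ODE-Ricci}.

Set $\xi(t)=\exp(-\int_0^tH)$. By \eqref{eq-ai}, for $t\ge\ep$ and $i\ne j$,
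\begin{equation}\label{eq-ai-solved}
a_i=\ep H+(a_i^0+O(\ep))\,\xi.
\end{equation}
So $Z=O(\ep^2+\xi^2)$ and $Q=\lambda^2+O(\ep+\xi)$. Since $\lambda^2-\lambda_\ep^2=(n-2)\ep\lambda_\ep^2$, it follows from \eqref{eq-aj} that $v=a_j-\lambda_\ep$ satisfies
$$v'+(a_j+\lambda_\ep)v=O(\ep^2+\xi^2).$$
By \eqref{eq-ball} and $\xi'=-H\xi$, a large multiple of $\ep^2+\xi^{5/4}$ is a barrier for $\pm v$ on $[t_0,\infty)$. Thus,
$$|v|\le C(\ep^2+\xi^{5/4})\qquad\text{for }t\ge t_0.$$

Choose $T>t_0+1$ with $\xi(T)=\ep\lambda_\ep\nu$. On $[T-1,T+1]$, we have $\xi=O(\ep)$, and hence $v=o(\ep)$ and $H=\lambda_\ep+O(\ep)$. With \eqref{eq-ai-solved}, this proves \eqref{eq-profile} in $C^0$. The explicit functions in \eqref{eq-profile} solve \eqref{eq-ODE}, with $p=p^{j,\ep}$, up to an error $O(\ep^2)$ in $C^1$. Subtracting the two equations, and then differentiating once, we obtain \eqref{eq-profile} in $C^2$.
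\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-wall}]
The construction involves three parameters, chosen in the following order: a large negative number $u_1$, a small number $\ep>0$, and a large integer $q$. The terms $O(\ep^2)$ and $o(\ep)$ below may depend on $u_1$.

\smallskip
{\it Step 1. The blocks.} For $0\le k\le m$, define $J^k\in\R^m$ by
$$J^k_i=k-n\quad\text{for }i\le k,\qquad J^k_i=k+1\quad\text{for }i>k.$$
Then, $J^0=\one$, $J^m=-\one$, and $J^j_i-J^{j-1}_i=1$ whenever $i\ne j$.

Let $(\Sigma,g_\Sigma)$ be a complete surface of curvature $-1$, diffeomorphic to a sphere with four punctures. Its area is $4\pi$. Each of its ends has the form
$$g_\Sigma=du^2+e^{2u}d\vartheta^2,\qquad u\le0,\quad\vartheta\in\R/\Z.$$
We label the ends $L,R,P_1,P_2$, and regard $\Sigma$ as a cylinder with ends $L$ and $R$ from which two points have been removed.

Fix $j\in\{1,\dots,m\}$. In the $j$-th block, $\theta_j$ is the angular coordinate of the cylinder, and it agrees with $\vartheta$ in the ends $L$ and $R$. To the four ends, we assign the vectors
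$$b^L=8\pi J^{j-1},\qquad b^R=-8\pi J^j,\qquad b^{P_1}=b^{P_2}=2\pi\one.$$
Then,
\begin{equation}\label{eq-balance}
\sum_eb^e_i=-4\pi\qquad\text{for every }i\ne j.
\end{equation}

For $i\ne j$, take a smooth function on $\Sigma$ equal to $u-b_i^ee^{-u}$ in each end $e$. Its Laplacian is $1$ in the ends. By the divergence theorem and \eqref{eq-balance}, the integral of its Laplacian is $4\pi$, the area of $\Sigma$. Solving a Poisson equation on the conformal compactification of $\Sigma$, we can correct it to a function whose Laplacian is $1$ everywhere. The correction is harmonic near the four punctures. So, in each end, it differs from a constant by a term which decays, with all derivatives, faster than any power of $e^u$.

Cut off this last term on $u_1+\lambda+1\le u\le u_1+\lambda+2$. We obtain a function $\varphi_i$ satisfying
\begin{equation}\label{eq-phi}
\|\Delta\varphi_i-1\|_{C^1}\le\eta_1,\qquad
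\varphi_i=u-b_i^ee^{-u}+\text{const}\quad\text{for }u\le u_1+\lambda+1,
\end{equation}
where $\eta_1\to0$ as $u_1\to-\infty$. We assume $\eta_1\le1/2$.

Let $\Sigma_0$ be the compact surface obtained by removing $\{u<u_1-\lambda\}$ from each end. The $j$-th block is $\Sigma_0\times\T^{m-1}$, with the metric
\begin{equation}\label{eq-block}
\lambda_\ep^{-2}g_\Sigma+\sum_{i\ne j}\ell_{ij}^2\,e^{2\ep\varphi_i}d\theta_i^2,
\end{equation}
where the positive constants $\ell_{ij}$ will be fixed in Step 2. They do not affect the curvature. By the formulas for warped products, the Ricci tensor has no mixed components. It is $-\lambda_\ep^2+O(\ep)$ along $\Sigma_0$ and $-\ep\lambda_\ep^2\Delta\varphi_i+O(\ep^2)$ along $\partial_{\theta_i}$. Moreover,
$$S=-2\lambda_\ep^2\Big(1+\ep\sum_{i\ne j}\Delta\varphi_i\Big)+O(\ep^2)\qquad\text{in }C^1.$$
Recall that $2\lambda_\ep^2(1+(n-2)\ep)=n(n-1)$ and $\lambda^2\ge3$. For $\ep$ small, we conclude that, on each block,
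\begin{equation}\label{eq-block-est}
|K|\le2\lambda^2,\qquad\Ric\le-\ep\,g,\qquad\E\le C(n)\eta_1\ep+O(\ep^2).
\end{equation}

\smallskip
{\it Step 2. Joining the blocks.} By Lemma \ref{lem-admissible}, we can fix $\delta=\delta(n)>0$ such that all vectors $\pm\delta J^k$ are $j$-admissible for all $j$.

For $1\le k\le m-1$, solve \eqref{eq-ODE} on $\R$ with $a(0)=\delta J^k$. Here, we take $p=p^{k,\ep}$ for $t\le-\ep$, $p=p^{k+1,\ep}$ for $t\ge\ep$, and a smooth convex combination in between. The half $t\ge0$ will be attached to the end $L$ of block $k+1$. The half $t\le0$, after the reflection $(t,a)\mapsto(-t,-a)$, will be attached to the end $R$ of block $k$.

The remaining ends are the end $L$ of block $1$, the end $R$ of block $m$, and the ends $P_1,P_2$ of every block. For each of them, $b^e$ is a positive multiple of $\one$. If such an end belongs to block $j$, we solve \eqref{eq-ODE} with $a(0)=\one$. Here, we take $p=\one/m$ for $t\le0$, $p=p^{j,\ep}$ for $t\ge\ep$, and a smooth convex combination in between. The resulting metric is a hyperbolic cusp for $t\le0$. At $P_1$ and $P_2$, the angle $\vartheta$ takes the place of $\theta_j$.

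In this way, each end $e$ of block $j$ is assigned a solution on $t\ge0$ as in Lemma \ref{lem-asymptotic}. Its initial value $a^0$ satisfies $b^e=\mu_ea^0$, for some $\mu_e>0$. Apply that lemma with $\nu=\mu_ee^{-u_1}$, and set $u=u_1+\lambda_\ep(t-T)$. By \eqref{eq-phi}, for $|t-T|\le1$, the block metric \eqref{eq-block} has the form \eqref{eq-torus}, with
$$a_j=\lambda_\ep,\qquad a_i=\ep\lambda_\ep(1+b_i^ee^{-u})\quad(i\ne j).$$
These are exactly the functions in \eqref{eq-profile}.

Next, we match the functions $f_i$ themselves at $t=T$. On each solution of \eqref{eq-ODE}, every $f_i$ is determined only up to a constant factor. In block $j$, the factors $\ell_{ij}$ are free, and only $f_j$ is fixed. For each $i$, start from block $i$ and choose the factors successively, moving outward. The blocks and the pieces attached to them form a tree, so no conflict arises.

After this normalization, the two functions $\log f_i$ differ by $o(\ep)$ in $C^3([T-1,T+1])$. Interpolate between them with a fixed cutoff function. In the transition region, this changes the curvature by $o(\ep)$ in $C^1$.

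We obtain a connected manifold with $2m+2$ ends, all of which are hyperbolic cusps $dt^2+e^{2t}G$, $t\le0$. By Lemma \ref{lem-asymptotic} and \eqref{eq-block-est}, there are positive constants $\Lambda$ and $c_1$, depending only on $n$, such that, for $\ep$ small,
$$|K|\le\Lambda,\qquad\Ric\le-c_1\ep\,g,\qquad\E\le C(n)\eta_1\ep+o(\ep).$$
Choose $u_1$ so that $C(n)\eta_1\le\eta c_1/2$. Then choose $\ep$ so small that $c=c_1\ep<1$ and $\E\le\eta c$.

Cut off all cusps at $t=-1$. As a smooth manifold, the result is $\T^m\times[0,1]$ with $2m$ disjoint copies of $D^2\times\T^{m-1}$ removed, two for each block. The two boundary components of $\T^m\times[0,1]$ have the form stated in the proposition.

\smallskip
{\it Step 3. Filling the punctures.} In block $j$, choose an index $i\ne j$. This is possible since $m\ge2$. Orient the circles $\vartheta$ around $P_1$ and $P_2$ in the same sense. On the corresponding boundary tori, consider the primitive homology classes
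$$\sigma_1=[\vartheta]+q[\theta_i],\qquad\sigma_2=[\vartheta]-q[\theta_i].$$
Their lengths in the flat boundary metrics tend to infinity with $q$.

Let $\sigma$ be one of these classes and $\ell$ be its length. The boundary torus is the quotient of $(\R/\ell\Z)\times\R^{n-2}$ by a group $\Z^{n-2}$ of translations, which acts as a lattice on the second factor. Define $r_0$ by $4\pi r_0/(n-1)=\ell$. Then, $(\R/\ell\Z)\times\R^{n-2}$ is isometric to the level set $\{r=r_0\}$ of \eqref{eq-soliton}, and the group acts freely and isometrically on $\{r\le r_0\}$. The quotient is $D^2\times\T^{m-1}$, with meridian $\sigma$. Near $r=r_0$, it is a hyperbolic cusp, so it is attached smoothly to our manifold.

By the estimates following \eqref{eq-soliton}, the inequalities of the proposition hold on these fillings for $q$ large, after increasing $\Lambda$ by an amount depending only on $n$.

\smallskip
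{\it Step 4. The topology.} We claim that the filled manifold is diffeomorphic to $\T^m\times[0,1]$ for every $q$. Take a disc in the cylinder which contains the two punctures. Since the winding numbers $1$ and $-1$ have sum zero, there is a smooth map $\omega:\Sigma\to\R/\Z$ which equals $\vartheta$ in the end $P_1$, equals $-\vartheta$ in the end $P_2$, and vanishes outside this disc. The map
$$\theta_i\longmapsto\theta_i+q\,\omega$$
is a diffeomorphism of $\Sigma\times\T^{m-1}$. It is the identity in the ends $L$ and $R$, and it takes the classes $[\vartheta]$ at $P_1$ and $P_2$ to $\sigma_1$ and $\sigma_2$.

Any affine map between boundary tori which takes meridian to meridian extends over $D^2\times\T^{m-1}$. Hence, the filling along $\sigma_1$ and $\sigma_2$ is diffeomorphic to the filling along the classes $[\vartheta]$, by a diffeomorphism which is the identity near the ends $L$ and $R$. The latter filling simply restores the two removed copies of $D^2\times\T^{m-1}$. Doing this in each block proves the claim and the proposition.
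\end{proof}

\section{Manifolds without Boundary}\label{sec-Closed}

In this section, we combine Propositions \ref{prop-good} and \ref{prop-wall}. The passage to a finite cover is what allows the two constructions to be matched. As in \cite{KW}, we use the freedom to compose the prescribed function with a diffeomorphism.

\begin{proof}[Proof of Theorem \ref{thm-prescribed}]
The condition $f<0$ is clearly necessary. Assume $f<0$, and define $F$ by $f=-n(n-1)e^{-2F}$. Let $\Lambda\ge n$ be as in Proposition \ref{prop-wall}, and let $\eta_0$ and $C$ be the corresponding constants in Lemma \ref{lem-correct}. Set
$$\eta=\min\Big\{\frac{\eta_0}3,\frac1{6C}\Big\}.$$
Fix a number $c$ and a metric $g_W$ given by Proposition \ref{prop-wall} for this $\eta$. All these choices depend only on $n$.

The torus $\T^m$ embeds in $\R^{n}$ as a hypersurface. Indeed, if $\T^{m-1}$ is a hypersurface of $\R^m$, then $\T^m$ is the boundary of its tubular neighborhood in $\R^{m+1}$. Hence, we can embed $\T^m\times[-2,3]$ in a coordinate ball of $M$. Let $\psi$ be a $C^\infty$-limit of diffeomorphisms of $M$ which collapses the second coordinate on $\T^m\times[-1,2]$, and put $F_1=F\circ\psi$. Set
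$$X=M\setminus\big(\T^m\times(0,1)\big).$$
Each component of $X$ has nonempty boundary. Near $\partial X$, let $x$ be the distance of the second coordinate from $[0,1]$.

By Proposition \ref{prop-good} and Lemma \ref{lem-end}, there is an $\eta c$-good pair $(g_X,F_1)$ on $X$ such that $g_X=x^{-2}(dx^2+G)$ near each boundary torus. Here, $G$ is the flat metric which Proposition \ref{prop-wall} gives on that torus.

For a large integer $k$, let $g_{W,k}$ be the pull-back of $g_W$ by the covering of $\T^m\times[0,1]$ induced by $\theta\mapsto k\theta$. It has the same curvature bounds as $g_W$. Near the boundary, it equals $dt^2+e^{2t}k^2G$, $t\ge0$. Since $F_1$ depends only on $\theta$ on $\T^m\times[0,1]$, we have $[F_1]_{g_{W,k}}=O(1/k)$.

On the other hand, with $t=-\log(kx)$, we have $g_X=dt^2+e^{2t}k^2G$ near $\partial X$. Thus, for $k$ large, $g_X$ on $X\setminus\{x<1/k\}$ and $g_{W,k}$ fit together smoothly along $t=0$. After a reparametrization of the collar, which leaves $F_1$ unchanged, we obtain a smooth metric $g$ on $M$ with
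$$|K_g|\le\Lambda,\qquad\Ric_g\le-c\,g,\qquad\E(g)\le\eta c,\qquad[F_1]_g\le\eta c.$$

Choose a diffeomorphism $\phi$ so close to $\psi$ that $[F\circ\phi]_g\le2\eta c$. By Lemma \ref{lem-correct}, there is a metric $g'=e^{2(F\circ\phi+w)}g$ such that $|w|\le1/2$, $S_{g'}=f\circ\phi$, and
$$\Ric_{g'}\le(-c+3C\eta c)\,g\le-\frac c2\,g\le\frac{c}{2e\,n(n-1)}\,(f\circ\phi)\,g'.$$
The metric $\phi_*g'$ has the desired properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We consider two cases.

\smallskip
{\it Case 1.} $M$ is closed. Apply the preceding proof with $F=0$. Lemma \ref{lem-correct} also gives $|K_{g'}|\le\Lambda+1$.

\smallskip
{\it Case 2.} $M$ is noncompact. Then, $M$ has a handle decomposition without $n$-handles. See \cite{Phillips}. So $M$ is exhausted by compact domains $X_j$ such that $X_1$ is a ball, $X_j$ lies in the interior of $X_{j+1}$, and $X_{j+1}$ is obtained from $X_j$ by adding a collar and at most one handle of index at most $n-1$.

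Fix $\eta>0$ small and a strictly increasing sequence of positive numbers $\eta_j<\eta$. We construct $\eta_j$-good pairs $(g_j,0)$ on $X_j$ and compact sets $\mathcal K_j$ in the interior of $X_j$ by induction. Let $g_1$ be the Poincar\'e metric. Given $g_j$, choose $\mathcal K_j$ to contain the $g_j$-neighborhood of radius $1$ of $X_{j-1}$, where $X_0=\emptyset$. Then choose a collar of $\partial X_j$ disjoint from $\mathcal K_j$. Lemma \ref{lem-handle}, applied with this collar, gives $g_{j+1}$ with $g_{j+1}=g_j$ on $\mathcal K_j$. On a new $0$-handle, we use the Poincar\'e metric. If no handle is added, we only stretch the collar.

The metrics $g_j$ stabilize on compact sets to a metric $g$ on $M$. It is complete, since a divergent curve has length at least $1$ in $\mathcal K_j\setminus X_{j-1}$ for every large $j$. Moreover,
$$|K_g|\le n,\qquad\Ric_g\le\Big(-\frac n2+\eta\Big)g,\qquad\E(g)\le\eta.$$
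Lemma \ref{lem-correct}, with $F=0$, completes the proof.
\end{proof}

\begin{remark}
In Case 2, the proof shows that $c_n$ can be any number less than $n/2$, and that the sectional curvature can be bounded above by any positive number.
\end{remark}

We conclude with two examples, which show that the topology does obstruct the value $n/2$ itself in low dimensions.

\begin{example}\label{exa-three}
Let $n=3$ and $S_g=-6$. The sectional curvature of the plane orthogonal to a unit vector $\nu$ is $-3-\Ric_g(\nu,\nu)$. If $\Ric_g\le-\frac32g$, then $\Ric_g\ge-3g$, and hence $K_g\le0$. If $g$ is complete, the manifold is then aspherical by the Cartan--Hadamard theorem. Therefore, Theorem \ref{thm-boundary} fails with $\ep=0$ for $X=S^2\times[0,1]$. By considering $S^3$, we also see that $c_3<3/2$ in Theorem \ref{thm-main}.
\end{example}

\begin{example}
Let $M$ be a closed $4$-manifold, with $S_g=-12$ and $\Ric_g\le-2g$. Then, the Schouten tensor $A=\frac12(\Ric_g+2g)$ is nonpositive, and so $\sigma_2(A)\ge0$. By the Chern--Gauss--Bonnet formula, $8\pi^2$ times the Euler characteristic of $M$ equals
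$$\int_M\Big(\frac14|W|^2+4\sigma_2(A)\Big)dV_g\ge0.$$
Since there are closed $4$-manifolds with negative Euler characteristic, we have $c_4<2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Anderson} M. T. Anderson, \emph{Dehn filling and Einstein metrics in higher dimensions}, J. Differential Geom., 73(2006), 219--261.

\bibitem{Aubin} T. Aubin, \emph{M\'etriques riemanniennes et courbure}, J. Differential Geom., 4(1970), 383--424.

\bibitem{AM} P. Aviles, R. C. McOwen, \emph{Complete conformal metrics with negative scalar curvature in compact Riemannian manifolds}, Duke Math. J., 56(1988), 395--398.

\bibitem{Bamler} R. Bamler, \emph{Construction of Einstein metrics by generalized Dehn filling}, J. Eur. Math. Soc., 14(2012), 887--909.

\bibitem{Birmingham} D. Birmingham, \emph{Topological black holes in anti-de Sitter space}, Classical Quantum Gravity, 16(1999), 1197--1205.

\bibitem{BH} S. Bleiler, C. Hodgson, \emph{Spherical space forms and Dehn filling}, Topology, 35(1996), 809--833.

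\bibitem{Brooks} R. Brooks, \emph{A construction of metrics of negative Ricci curvature}, J. Differential Geom., 29(1989), 85--94.

\bibitem{DN} J. A. J. Duncan, L. Nguyen, \emph{The $\sigma_k$-Loewner--Nirenberg problem on Riemannian manifolds for $k=\frac n2$ and beyond}, arXiv:2507.16394.

\bibitem{FG} H. Fang, M. J. Gursky, \emph{Admissibility, topology, and the $\sigma_k$-Loewner--Nirenberg problem}, arXiv:2606.16033.

\bibitem{GY} L. Z. Gao, S.-T. Yau, \emph{The existence of negatively Ricci curved metrics on three manifolds}, Invent. Math., 85(1986), 637--652.

\bibitem{Gromov} M. Gromov, \emph{Manifolds of negative curvature}, J. Differential Geom., 13(1978), 223--230.

\bibitem{GT} M. Gromov, W. Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math., 89(1987), 1--12.

\bibitem{Guan} B. Guan, \emph{Complete conformal metrics of negative Ricci curvature on compact manifolds with boundary}, Int. Math. Res. Not., (2008), Article ID rnn105.

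\bibitem{GSW} M. Gursky, J. Streets, M. Warren, \emph{Existence of complete conformal metrics of negative Ricci curvature on manifolds with boundary}, Calc. Var. Partial Differential Equations, 41(2011), 21--43.

\bibitem{GV} M. Gursky, J. Viaclovsky, \emph{Fully nonlinear equations on Riemannian manifolds with negative curvature}, Indiana Univ. Math. J., 52(2003), 399--419.

\bibitem{HS} Q. Han, W. Shen, \emph{On the negativity of Ricci curvatures of complete conformal metrics}, arXiv:1702.03652.

\bibitem{HM} G. Horowitz, R. Myers, \emph{AdS/CFT correspondence and a new positive energy conjecture for general relativity}, Phys. Rev. D, 59(1999), 026005.

\bibitem{JK} J. Jost, H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math., 40(1982), 27--77.

\bibitem{KW} J. Kazdan, F. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom., 10(1975), 113--134.

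\bibitem{LN} C. Loewner, L. Nirenberg, \emph{Partial differential equations invariant under conformal or projective transformations}, Contributions to Analysis, 245--272, Academic Press, New York, 1974.

\bibitem{Lohkamp} J. Lohkamp, \emph{Metrics of negative Ricci curvature}, Ann. of Math., 140(1994), 655--683.

\bibitem{MP} R. Mazzeo, F. Pacard, \emph{Maskit combinations of Poincar\'e--Einstein metrics}, Adv. Math., 204(2006), 379--412.

\bibitem{Milnor} J. Milnor, \emph{Lectures on the $h$-Cobordism Theorem}, Princeton University Press, Princeton, 1965.

\bibitem{Phillips} A. Phillips, \emph{Submersions of open manifolds}, Topology, 6(1967), 171--206.

\end{thebibliography}
\end{document}
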